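\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HM}{H_{\mathrm{mot}}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
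\DeclareMathOperator{\coker}{coker}
\newcommand{\uHom}{\underline{\Hom}}

\begin{document}

\title{On the poles of local $L$-factors at bad places:\\
the case of varieties of Abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A conjecture of Bloch and Consani expresses the orders of the poles of
the $L$-factors of a variety over a local field through algebraic cycles
on its special fibre. We prove it, in its formulation by Chow groups of
strata, for all varieties whose motive is of Abelian type. The model may
be any projective regular model with strict normal crossings. Nothing is
assumed about its strata or its multiplicities. We also obtain a
criterion of N\'eron--Ogg--Shafarevich type for Chow motives of Abelian
type.

\medskip
\noindent Keywords: local $L$-factors, degenerate fibres, motives of
Abelian type, weight structures.
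\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14G10
(11G25, 14C15, 14F42, 14G20, 19E15).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

In this article we determine the poles of the local $L$-factors of a
variety of Abelian type in terms of algebraic cycles. This class contains
Abelian varieties, products of curves, and all smooth projective images
of these.

Let $K$ be a non-Archimedean local field, with residue field $k$ of
cardinality $q$, inertia group $I$ and geometric Frobenius $\phi$. For a
smooth projective $K$-scheme $X$, put
\[
L(H^w(X),s) := \det \bigl( 1 - q^{-s} \phi \; \big| \;
H^w(X_{\bar K},\BQ_\ell)^I \bigr)^{-1} .
\]
If $X$ has good reduction, an integer $a$ can be a pole only if $w = 2a$.
Tate's conjecture then predicts that the order of the pole is the rank of
the group of cycles of codimension $a$ on the special fibre, modulo
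numerical equivalence. If the reduction is bad, poles also appear at
integers $a < w/2$. Following a proposal of Bloch, Consani \cite{C}
studied a conjectural description of all of them. Let $Y$ be the special
fibre of a strictly semi-stable model, and $Y^{(r)}$ the disjoint union
of the $r$-fold intersections of its components. Put $r = w+1-2a$. The
order of the pole at $a$ should be the dimension of the homology of the
complex of Gysin maps
\[
\CH^{a-1}(Y^{(r+1)}) \longto \CH^a(Y^{(r)}) \longto \CH^{a+1}(Y^{(r-1)}) \; ,
\]
suitably interpreted for $r = 1$ (Conjecture~\ref{conj}). These homology
groups were introduced by Bloch, Gillet and Soul\'e \cite{BGS}. They are
the non-Archimedean counterpart of real Deligne cohomology.

Consani proved the formula assuming the weight-monodromy conjecture,
semi-simplicity of Frobenius, and, for all strata, Tate's conjecture and
the injectivity of the cycle class map. See \cite{Sr} for an account, and
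for products of elliptic curves. Tate's conjecture for Abelian varieties
over finite fields has recently been established: it follows from the
Hodge conjecture for Abelian varieties of CM-type \cite{OAI} by a theorem
of Milne \cite{Mi}. Together with work of Kahn \cite{Ka}, this verifies
the hypotheses on the strata as soon as these are of Abelian type. That
is the case for the models of Abelian varieties with semi-Abelian
reduction constructed by K\"unnemann \cite{Ku}. For other models the
hypotheses remain out of reach. Even for a model of projective space, the
motives of the strata may contain that of any given smooth projective
variety over $k$.

Our main result, Theorem~\ref{main}, proves the conjecture under a
hypothesis on the \emph{generic} fibre alone, namely that its motive be
of Abelian type. The cycles are taken modulo rational equivalence. The
special fibre may be non-reduced, so that wild ramification is allowed,
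and one form of the result needs no model at all. For $r \ge 2$, the
conjecture has a second formulation, by higher Chow groups of $Y$. We
show that for every projective regular model, the relevant higher Chow
group is the direct sum of a space of the predicted dimension and of a
higher Chow group of a \emph{pure} motive over $k$
(Theorem~\ref{higher}). Parshin's conjecture asserts that the second
summand vanishes. We also obtain the $dd^c$-lemma of Bloch, Gillet and
Soul\'e modulo rational equivalence (Corollary~\ref{ddc}). For general
$X$, the conjecture contains that of Tate, and we do not prove it.

Section~\ref{S1} describes the triangulated category of motives of
Abelian type over $k$. The preprint \cite{OAI} is used only there,
through Theorem~\ref{tate}. In Section~\ref{S2}, we show that the
degeneration of a motive of Abelian type over $K$ lies in this category.
The results are stated in Section~\ref{S3} and proved in
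Section~\ref{S4}. The point is that the strata of any model form a
\emph{weight complex} \cite{Bo} of the degeneration. Whatever is not of
Abelian type in the strata therefore forms a contractible complex, and
contributes to no homology group. Section~\ref{S5} contains the criterion
for good reduction.

\medskip
\textbf{Notation and conventions}: Chow groups and motives have rational
coefficients. We write $\CO$ for the ring of integers of $K$, $\varpi$
for a uniformizer, $G_K$ for the absolute Galois group, and $i$, $j$ for
the inclusions of the closed and of the generic point in $\Spec \CO$. The
characteristic of $K$ is arbitrary, and $\ell$ is a prime not dividing
$q$.

For a scheme $T$ of finite type over $\CO$, let $DM(T)$ be the category
of constructible Beilinson motives, with unit $\one$. We use the six
operations, localization, descent for closed covers and absolute purity
\cite[Chap.~14, 15]{CD1}. The $\ell$-adic realization $R_\ell$ is
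covariant, and commutes with the six operations \cite[Sect.~7.2]{CD2}.
For $f \colon Z \to T$, put $h(Z) := f_* \one$. The categories $DM(T)$
carry weight structures \cite{Bo,He}, normalized so that $[1]$ raises
weights by one. If $Z$ is regular and $f$ is proper, then $h(Z)$ has
weight zero. An object $\CM$ of $DM(\CO)$ has weight zero if and only if
$j^*\CM$ has weight zero, $i^*\CM$ has weights $\le 0$, and $i^!\CM$ has
weights $\ge 0$. Over $k$, the heart is the category $CHM(k)$ of Chow
motives. For $N \in DM(k)$, put
\[
\HM^m(N,n) := \Hom(\one,N(n)[m]) \; , \qquad
H^m_\ell(N) := H^m(R_\ell N)_{\bar k} \; .
\]
If $\phi$ acts on a vector space $V$, then $V_{(1)}$ is the generalized
eigenspace for the eigenvalue $1$.

\section{Motives of Abelian type over a finite field}
\label{S1}

The following is a variant of \cite[Def.~1.1]{W1}.

\begin{Def} \label{ab}
Let $F$ be $K$ or $k$, or a finite extension of one of them.

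(a)~Consider the objects $h(Z)(m)[2m]$ of $DM(F)$, where $m \in \BZ$, and
$Z$ is a (possibly empty) product of smooth projective geometrically
connected curves over a finite separable extension of $F$. The direct
factors of their finite sums form the category $CHM^{Ab}(F)$.

(b)~The thick sub-category of $DM(F)$ generated by $CHM^{Ab}(F)$ is
denoted by $DM^{Ab}(F)$.

(c)~A smooth projective $F$-scheme $X$ is \emph{of Abelian type} if
$h(X)$ lies in $CHM^{Ab}(F)$.
\end{Def}

Both categories are stable under tensor products and duals, and under
$e^*$ and $e_*$ for a finite separable extension $e$. Membership can be
tested after applying $e^*$, since $M$ is a direct factor of $e_*e^*M$.
The motive of a smooth projective image of $X$ is a direct factor of
$h(X)$. In particular, Abelian varieties are of Abelian type.

We use the following known results.

\begin{Thm} \label{tate}
Let $Z$ be a product of smooth projective curves over a finite extension
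of $k$.

{\rm (a)}~{\rm \cite{OAI}, \cite[Thm.~7.1]{Mi}} For all $n$, the cycle
class map
\[
\CH^n(Z) \otimes \BQ_\ell \longto H^{2n}(Z_{\bar k},\BQ_\ell(n))^{\phi = 1}
\]
is surjective.

{\rm (b)}~{\rm \cite{Ka}} Rational and numerical equivalence agree on
$Z$, and the groups $K_m(Z) \otimes \BQ$ vanish for $m > 0$.
\end{Thm}

Part~(a) is stated in the references for Abelian varieties. It applies to
$Z$ because $h^1$ of a curve is $h^1$ of its Jacobian. Kahn deduces (b)
from (a), using Kimura's finite dimensionality \cite{Ki} and an argument
of Geisser \cite{Ge}.

\begin{Prop} \label{comp}
For $N \in DM^{Ab}(k)$ and all $m$, $n$, the realization induces an
isomorphism
\[
\HM^m(N,n) \otimes \BQ_\ell \isoto \bigl( H^m_\ell(N)(n) \bigr)_{(1)} \; .
\]
In particular, $\phi$ acts trivially on the right hand side.
\end{Prop}

\begin{proof}
Passing to a generalized eigenspace is exact, so both sides are
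cohomological functors of $N$. We may thus assume that $N = h(Z)$, with
$Z$ as in Theorem~\ref{tate}. For $m \ne 2n$, the left hand side vanishes
by Theorem~\ref{tate}~(b), and the right hand side by purity. Let
$m = 2n$. Frobenius acts semi-simply on the cohomology of curves, hence
on that of $Z$, so surjectivity is Theorem~\ref{tate}~(a). By
Theorem~\ref{tate}~(b), a basis of $\CH^n(Z)$ admits a dual family of
cycles for the intersection pairing. Its classes are therefore linearly
independent over $\BQ_\ell$.
\end{proof}

Let $t \colon DM(k) \to K^b(CHM(k))$ be the weight complex functor
\cite{Bo}. It is the identity on $CHM(k)$, and is induced by an exact
functor of stable $\infty$-categories \cite[Sect.~3]{So}. For a Chow
motive $P$, put $\CH^n(P) := \HM^{2n}(P,n)$. For any $N \in DM(k)$, put
\[
A^r(N,n) := H^r \bigl( \CH^n(t(N)) \bigr)
= \Hom_{K^b(CHM(k))} \bigl( \one(-n)[-2n] , t(N)[r] \bigr) \; .
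\]

\begin{Prop} \label{split}
Let $N \in DM^{Ab}(k)$.

{\rm (a)}~The functor $t$ induces isomorphisms
$\HM^{2n+r}(N,n) \isoto A^r(N,n)$.

{\rm (b)}~There is an isomorphism $N \cong \bigoplus_b P^b[-b]$, with
finitely many non-zero $P^b \in CHM^{Ab}(k)$.

{\rm (c)}~The motive $P^b$ vanishes if and only if for every $m$, the
weight $m-b$ does not occur in $H^m_\ell(N)$. In particular, $N = 0$ if
$R_\ell N = 0$.
\end{Prop}

\begin{proof}
Let $P, P' \in CHM^{Ab}(k)$. Theorem~\ref{tate}~(b), applied to
$P^\vee \otimes P'$, shows that $\Hom(P,P'[r]) = 0$ for $r \ne 0$. The
same holds in $K^b(CHM(k))$. By d\'evissage in both variables, $t$ is
fully faithful on $DM^{Ab}(k)$. This gives (a).

By Theorem~\ref{tate}~(b) and Jannsen's theorem \cite{J}, the category
$CHM^{Ab}(k)$ is Abelian and semi-simple. Hence the finite sums
$\bigoplus_b P^b[-b]$ form a thick sub-category, which gives (b).

The part of weight $m-b$ of $H^m_\ell(N)$ is $H^{m-b}_\ell(P^b)$. If it
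vanishes for all $m$, then so does the realization of
$(P^b)^\vee \otimes P^b$. By Proposition~\ref{comp}, the identity of
$P^b$ is then zero. This gives (c).
\end{proof}

Over sub-fields of $\mathbb{C}$, the analogue of (c) is due to Wildeshaus
\cite[Thm.~1.12, 1.13]{W1}, who applies it to boundary motives.

\section{The degeneration of a motive of Abelian type}
\label{S2}

For $M \in DM(K)$, we call $\partial M := i^*j_*M \in DM(k)$ the
\emph{degeneration} of $M$.

\begin{Thm} \label{deg}
The functor $\partial$ maps $DM^{Ab}(K)$ to $DM^{Ab}(k)$.
\end{Thm}

This is closely related to Ayoub's K\"unneth formula for nearby motives
\cite{Ay}. We give a direct proof.

\begin{proof}
Let $e$ be a finite separable extension $K'/K$, with residue extension
$\bar e$. The ring of integers of $K'$ is finite over $\CO$. By proper
base change and invariance under nil-immersions, we have
$\partial e_* = \bar e_* \partial$. It thus suffices to treat
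$h(C_1) \otimes \ldots \otimes h(C_g)$, for curves $C_1, \ldots, C_g$
over $K$, and we are free to replace $K$ by a finite separable extension.
By the semi-stable reduction theorem, we may assume that each curve has a
projective strictly semi-stable model, all of whose nodes are
$k$-rational.

By absolute purity, $\partial \one$ is an extension of $\one(-1)[-1]$ by
$\one$. By induction on $g$, it remains to prove the following. Let
$f \colon \CC \to \Spec \CO$ be such a model of a curve $C$, and let
$M \in DM(K)$ satisfy $\partial M \in DM^{Ab}(k)$. Then
$\partial(h(C) \otimes M) \in DM^{Ab}(k)$.

Denote by $i_\CC$ and $j_\CC$ the inclusions of the two fibres in $\CC$.
Let $\Phi$ be a cone of the base change morphism
\[
f_k^* \, \partial M = i_\CC^* f^* j_* M \longto i_\CC^* j_{\CC *} f_K^* M \; .
\]
By smooth base change, $\Phi$ is supported on the nodes, and its
formation commutes with \'etale pull-back. Each node $x$ has a
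neighbourhood which is \'etale over $\Spec \CO[u,v]/(uv - \varpi)$, with
$x$ mapping to the origin. As $x$ is $k$-rational, $x^*\Phi$ is
isomorphic to an object $\Phi_0 \in DM(k)$ which depends on $M$, but
neither on $\CC$ nor on $x$. Apply $f_{k*}$. Proper base change and the
projection formula give an exact triangle
\begin{equation} \label{nodes}
h(\CC_k) \otimes \partial M \longto \partial \bigl( h(C) \otimes M \bigr)
\longto \Phi_0^{\oplus \delta} \longto h(\CC_k) \otimes \partial M[1] \; ,
\end{equation}
where $\delta$ is the number of nodes. By Mayer--Vietoris, $h(\CC_k)$
lies in $DM^{Ab}(k)$, hence so does the first term.

First take for $\CC$ the conic $uv = \varpi z^2$ in $\BP^2_\CO$. Here
$\delta = 1$ and $C \cong \BP^1_K$, so that the second term of
\eqref{nodes} is $\partial M \oplus \partial M(-1)[-2]$. Therefore
$\Phi_0 \in DM^{Ab}(k)$. For the given model $\CC$, the triangle
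\eqref{nodes} now proves the claim.
\end{proof}

\begin{Lem} \label{wm}
Let $M \in CHM^{Ab}(K)$, and put $V^m := H^m(R_\ell M)_{\bar K}$.

{\rm (a)}~There are exact sequences
\[
0 \longto V^{m-1}_I(-1) \longto H^m_\ell(\partial M) \longto (V^m)^I \longto 0 \; .
\]

{\rm (b)}~The weights of $\phi$ are $\le m$ on $(V^m)^I$, and $\ge m$ on
$V^m_I$. The natural map $(V^m)^I \to V^m_I$ is bijective on the parts of
weight $m$.
\end{Lem}

\begin{proof}
Part~(a) is the Hochschild--Serre spectral sequence for $I$.

Let $\mathrm{N}$ be the monodromy operator on $V^m$. The $c$-th graded
piece of its monodromy filtration is pure of weight $m+c$. Indeed, this
holds for curves \cite[Exp.~IX]{SGA}. It can be tested after a finite
extension of $K$, and it is preserved by twists, sums, direct factors and
tensor products \cite[Sect.~1.6]{D}. A Jordan block of size $c+1$ thus
contributes the weight $m-c$ to $\ker \mathrm{N}$, and the weight $m+c$
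to $\coker \mathrm{N}$. This proves the analogue of (b) for the map
$\ker \mathrm{N} \to \coker \mathrm{N}$. The group $I$ acts on both
spaces through a finite quotient, and (b) follows by taking invariants.
\end{proof}

\section{Statement of the main results}
\label{S3}

Let $X$ be smooth and projective over $K$, of pure dimension $d$. By a
\emph{model} of $X$ we mean a regular scheme $\CX$, projective and flat
over $\CO$, with generic fibre $X$. Let $Y = \bigcup_s Y_s$ be its
reduced special fibre, and $m_s$ the multiplicity of $Y_s$ in $\CX_k$. We
say that $\CX$ has \emph{normal crossings} if $Y$ is a strict normal
crossing divisor. No condition is imposed on the $m_s$.

In this case, order the components, and let $Y^{(r)}$ be the disjoint
union of their $r$-fold intersections. Write $\rho$ and $\gamma$ for the
alternating sums of the restriction maps and of the Gysin maps between
these schemes. Put $\theta := \nu^* \nu_*$, where $\nu$ is the map
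$Y^{(1)} \to \CX$.

\begin{Def}[{\cite{BGS}}]
The complex $C^\bullet(\CX,n)$ is
\[
\ldots \xrightarrow{\gamma} \CH^{n-2}(Y^{(2)}) \xrightarrow{\gamma}
\CH^{n-1}(Y^{(1)}) \xrightarrow{\theta} \CH^n(Y^{(1)})
\xrightarrow{\rho} \CH^n(Y^{(2)}) \xrightarrow{\rho} \ldots \; ,
\]
with $\CH^n(Y^{(1)})$ in degree zero.
\end{Def}

For $r = w+1-2a \ge 1$, the term of degree $-r$ of
$C^\bullet(\CX,w+1-a)$ is $\CH^a(Y^{(r)})$.

\begin{Conj}[Bloch, Consani \cite{C}] \label{conj}
Let $\CX$ be a strictly semi-stable model of $X$, and let $a$, $w$ be
integers with $2a \le w$. Then
\[
\dim_\BQ H^{2a-w-1} \bigl( C^\bullet(\CX,w+1-a) \bigr)
= - \ord_{s=a} L(H^w(X),s) \; .
\]
\end{Conj}

\begin{Thm} \label{main}
Let $X$ be of Abelian type.

{\rm (a)}~For integers $a$, $w$ with $2a \le w$, there are natural
isomorphisms
\begin{align*}
\HM^{w}(\partial h(X),a) \otimes \BQ_\ell
& \cong H^w(X_{\bar K},\BQ_\ell(a))^{G_K} \; , \\
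\HM^{w+1}(\partial h(X),w+1-a) \otimes \BQ_\ell
& \cong H^w(X_{\bar K},\BQ_\ell(w-a))_{G_K} \; .
\end{align*}
All these spaces have dimension $- \ord_{s=a} L(H^w(X),s)$.

{\rm (b)}~For every model $\CX$ with normal crossings, and all $r$, $n$,
\[
H^r \bigl( C^\bullet(\CX,n) \bigr) \cong \HM^{2n+r}(\partial h(X),n) \; .
\]

In particular, the formula of Conjecture~\ref{conj} holds for every model
of $X$ with normal crossings, semi-stable or not.
\end{Thm}

The terms of $C^\bullet(\CX,n)$ are not known to be of finite dimension,
so even the finiteness of its cohomology is part of the assertion. Next,
we turn to higher Chow groups.

\begin{Thm} \label{higher}
Let $X$ be of Abelian type, and let $\CX$ be any model of $X$. There is a
Chow motive $Q$ over $k$ such that for $2a < w$,
\[
\CH^{w-a}(Y,w-2a) \cong
\HM^{w+1}(\partial h(X),w+1-a) \oplus \HM^{w+2}(Q,w+1-a) \; .
\]
Consequently,
\[
\dim_\BQ \CH^{w-a}(Y,w-2a) \ge - \ord_{s=a} L(H^w(X),s) \; .
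\]
Equality holds if $h(Y) \in DM^{Ab}(k)$.
\end{Thm}

\begin{Rem}
The summand coming from $Q$ cannot be removed without proving Parshin's
conjecture in general. Let $Z \subset \BP^d_k$ be smooth of positive
codimension, and let $\CX$ be the blow-up of $\BP^d_\CO$ along $Z$. Then
the higher Chow groups of $Z$ are direct factors of those of $Y$, while
the $L$-factors of $\BP^d_K$ have no poles with $2a < w$.
\end{Rem}

The last statement of this section is the $dd^c$-lemma. Modulo
homological equivalence, and for semi-stable models, it is deduced in
\cite{BGS} from the standard conjectures for the strata.

\begin{Cor} \label{ddc}
Let $X$ be of Abelian type, and let $\CX$ be a model with normal
crossings. The endomorphism $\mu \colon (z_s) \mapsto (m_s z_s)$ of
$\CH^n(Y^{(1)})$ induces an isomorphism
\[
H^0 \bigl( C^\bullet(\CX,n) \bigr) \isoto
H^{-1} \bigl( C^\bullet(\CX,n+1) \bigr) \; .
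\]
\end{Cor}

\section{Proof of the main results}
\label{S4}

Let $f \colon \CX \to \Spec \CO$ be a model of $X$, and
$\CM := h(\CX) \in DM(\CO)$. Localization gives an exact triangle
\begin{equation} \label{loc}
i^! \CM \longto i^* \CM \longto \partial h(X) \longto i^! \CM[1] \; .
\end{equation}
By proper base change, $i^*\CM = h(Y)$. Absolute purity gives
$f^!\one = \one(d)[2d]$ and $i^!\one = \one(-1)[-2]$, whence
\begin{equation} \label{dual}
i^! \CM \cong f_{k*} f_k^! \one (-d-1)[-2d-2]
\cong h(Y)^\vee (-d-1)[-2d-2] \; .
\end{equation}
Motivic Borel--Moore homology is given by higher Chow groups, so that
\begin{equation} \label{bm}
\HM^m(i^!\CM,n) \cong \CH^{n-1}(Y,2n-m) \; .
\end{equation}

The following lemma needs no hypothesis on $X$.

\begin{Lem} \label{wc}
If $\CX$ has normal crossings, then
$A^r(\partial h(X),n) \cong H^r(C^\bullet(\CX,n))$.
\end{Lem}

\begin{proof}
By descent for the closed cover of $Y$ by its components, $h(Y)$ is the
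limit of the cubical diagram formed by the motives of their
intersections. These are Chow motives, and $t$ commutes with finite
limits and colimits. Hence $t(i^*\CM)$ is the complex
\[
h(Y^{(1)}) \xrightarrow{\rho} h(Y^{(2)}) \xrightarrow{\rho} \ldots
\]
in degrees $\ge 0$. The scheme $Y^{(r)}$ is of pure dimension $d+1-r$.
Dualizing the diagram and using \eqref{dual}, we find that $t(i^!\CM)$ is
the complex
\[
\ldots \xrightarrow{\gamma} h(Y^{(2)})(-2)[-4] \xrightarrow{\gamma}
h(Y^{(1)})(-1)[-2]
\]
in degrees $\le 0$. A morphism from the second complex to the first has
only one component, in degree zero, and there are no non-zero homotopies.
For the image under $t$ of the first arrow of \eqref{loc}, this component
is the composition
\[
h(Y^{(1)})(-1)[-2] \longto i^!\CM \longto i^*\CM \longto h(Y^{(1)})
\]
of the Gysin morphism of $\nu$ with restriction along $\nu$. It induces
$\theta$ on Chow groups. Since $t$ is exact, $t(\partial h(X))$ is the
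cone of this morphism of complexes. Applying $\CH^n$ to the cone gives
$C^\bullet(\CX,n)$, up to the signs of the differentials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $N := \partial h(X)$ and $V^m := H^m(X_{\bar K},\BQ_\ell)$. By
Theorem~\ref{deg}, $N$ lies in $DM^{Ab}(k)$. Part~(b) therefore follows
from Lemma~\ref{wc} and Proposition~\ref{split}~(a).

By Proposition~\ref{comp} and Lemma~\ref{wm}~(a), there are exact
sequences
\[
0 \longto \bigl( V^{m-1}_I(n-1) \bigr)_{(1)} \longto
\HM^m(N,n) \otimes \BQ_\ell \longto \bigl( (V^m)^I(n) \bigr)_{(1)} \longto 0 \; ,
\]
and $\phi$ acts trivially on all three terms. The left term is thus
$V^{m-1}(n-1)_{G_K}$, and the right term is $V^m(n)^{G_K}$. By
Lemma~\ref{wm}~(b), the left term vanishes if $2n \le m$, and the right
term vanishes if $2n > m$. Taking $(m,n) = (w,a)$ and
$(m,n) = (w+1,w+1-a)$ gives the two isomorphisms in (a).

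The order of the pole of $L(H^w(X),s)$ at $a$ is the dimension of
$((V^w)^I(a))_{(1)}$, hence of $V^w(a)^{G_K}$. By Poincar\'e duality and
the hard Lefschetz theorem \cite[Thm.~4.1.1]{D}, the dual of $V^w(w-a)$
is isomorphic to $V^w(a)$. So $V^w(w-a)_{G_K}$ has the same dimension.
\end{proof}

For the next proof, we compare \eqref{loc} with a minimal weight
filtration in the sense of \cite{W2}.

\begin{proof}[Proof of Theorem~\ref{higher}]
Write $N = \partial h(X) \cong \bigoplus_b P^b[-b]$ as in
Proposition~\ref{split}~(b). Let $N_{\le 0}$ be the sum of the terms with
$b \ge 0$, and $N_{\ge 1}$ the sum of the others.

The object $i^*\CM$ has weights $\le 0$, and $i^!\CM[1]$ has weights
$\ge 1$. By orthogonality, the morphism $i^*\CM \to N$ factors through
$N_{\le 0}$, and the composition $N_{\le 0} \to N \to i^!\CM[1]$ is zero.
By \eqref{loc}, the inclusion of $N_{\le 0}$ in $N$ then lifts to
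$i^*\CM$. Thus $i^*\CM \to N_{\le 0}$ is a split epimorphism. Let $Q$ be
its kernel. From \eqref{loc} we get
\[
i^*\CM \cong N_{\le 0} \oplus Q \; , \qquad
i^!\CM \cong N_{\ge 1}[-1] \oplus Q \; .
\]
The weights of $Q$ are both $\le 0$ and $\ge 0$, so $Q$ is a Chow motive.

Put $n = w+1-a$. For $b \ge 0$ we have $w+1-b < 2n$, so that
$\HM^{w+1}(N_{\le 0},n) = 0$ by Theorem~\ref{tate}~(b). Hence
\[
\HM^{w+2}(i^!\CM,n) \cong \HM^{w+1}(N,n) \oplus \HM^{w+2}(Q,n) \; .
\]
By \eqref{bm}, this is the required decomposition. The inequality follows
from Theorem~\ref{main}~(a).

Suppose that $h(Y) \in DM^{Ab}(k)$. Then its direct factor $Q$ lies in
$DM^{Ab}(k)$, too. The space $H^{w+2}_\ell(Q)$ is pure of weight $w+2$,
and $w+2 < 2n$ because $2a < w$. By Proposition~\ref{comp}, the group
$\HM^{w+2}(Q,n)$ vanishes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ddc}]
The element $\varpi \in K^\times$ defines a morphism
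$\one \to \one(1)[1]$ in $DM(K)$, hence a morphism
$c \colon N \to N(1)[1]$, where $N = \partial h(X)$. Its realization is
the cup product with the Kummer class of $\varpi$, which restricts to a
generator of $H^1(I,\BQ_\ell(1))$. Under the isomorphisms of
Theorem~\ref{main}~(a), the map
\[
c \colon \HM^{2n}(N,n) \longto \HM^{2n+1}(N,n+1)
\]
therefore becomes, up to sign, the natural map from $V^{2n}(n)^{G_K}$ to
$V^{2n}(n)_{G_K}$. By Lemma~\ref{wm}~(b), it is bijective. By
Proposition~\ref{split}~(a), so is
$c \colon A^0(N,n) \to A^{-1}(N,n+1)$.

It remains to identify this map. The composition
\[
h(Y) \longto N \xrightarrow{\ c\ } N(1)[1] \longto i^!\CM(1)[2]
\]
is the product with the boundary of $\varpi$ in
$\HM^2(i^!\CM,1) = \CH^0(Y)$. Up to sign, this boundary is the divisor
$\sum_s m_s [Y_s]$. By the projection formula, the composition is thus,
up to sign, restriction to $Y^{(1)}$, followed by $\mu$ and by the Gysin
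morphism. On $A^0(\,\cdot\,,n)$ it induces
$\pm\mu \colon \ker \rho \to \coker \gamma$. By the proof of
Lemma~\ref{wc}, the first and the last arrow induce the projection of
$\ker\rho$ onto $H^0(C^\bullet(\CX,n))$, and the inclusion of
$H^{-1}(C^\bullet(\CX,n+1))$ in $\coker\gamma$. The claim follows.
\end{proof}

\section{A criterion for good reduction}
\label{S5}

A motive is expected to have good reduction as soon as its $\ell$-adic
realization is unramified \cite[Sect.~12]{Se}. We prove this for Chow
motives of Abelian type, good reduction being understood in the sense of
condition~(ii) below. We do not claim that the extension is cut out of a
smooth projective $\CO$-scheme.

\begin{Thm} \label{nos}
For $M \in CHM^{Ab}(K)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The group $I$ acts trivially on
$V^m = H^m(R_\ell M)_{\bar K}$, for all $m$.
\item[(ii)] There is a dualizable object $\CM$ of weight zero in
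$DM(\CO)$ such that $j^*\CM \cong M$.
\end{enumerate}
\end{Thm}

\begin{proof}
A constructible $\ell$-adic complex on $\Spec\CO$ is dualizable if and
only if its cohomology sheaves are lisse. Hence (ii) implies (i).

Assume (i). By Lemma~\ref{wm}, $V^m$ is pure of weight $m$, and
$H^m_\ell(\partial M)$ has only the weights $m$ and $m+1$. By
Theorem~\ref{deg} and Proposition~\ref{split},
\[
\partial M \cong P^0 \oplus P^{-1}[1] \; , \qquad
P^0, P^{-1} \in CHM^{Ab}(k) \; .
\]
Let $\CM$ be a fibre of the composition
$j_*M \to i_* \partial M \to i_* P^{-1}[1]$. Then $j^*\CM = M$,
$i^*\CM \cong P^0$ and $i^!\CM \cong P^{-1}$. Thus $\CM$ has weight zero.
The specialization maps $H^m_\ell(P^0) \to V^m$ are bijective, since
$H^m_\ell(P^0)$ is the part of weight $m$ of $H^m_\ell(\partial M)$. So
the cohomology sheaves of $R_\ell\CM$ are lisse.

Let $\CA \subset DM(\CO)$ be the thick sub-category of objects $\CN$ with
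$j^*\CN \in DM^{Ab}(K)$ and $i^*\CN \in DM^{Ab}(k)$. It contains $\CM$,
and it is stable under tensor products. By Theorem~\ref{deg}, it contains
$j_* DM^{Ab}(K)$, and $i^!$ maps it to $DM^{Ab}(k)$. It is generated by
the $j_!M'$ and $i_*N'$, for $M' \in DM^{Ab}(K)$ and $N' \in DM^{Ab}(k)$.
The formulae
\[
\uHom(j_!M',\CN) = j_* \uHom(M',j^*\CN) \; , \qquad
\uHom(i_*N',\CN) = i_* \uHom(N',i^!\CN)
\]
now show that $\CA$ is stable under $\uHom$.

The object $\CM$ is dualizable if and only if the canonical morphism
\[
\uHom(\CM,\one) \otimes \CM \longto \uHom(\CM,\CM)
\]
is an isomorphism. Its cone lies in $\CA$, and is killed by $j^*$,
because $M$ is dualizable. The cone is therefore of the form $i_*N'$,
with $N' \in DM^{Ab}(k)$. Since $R_\ell\CM$ is dualizable, we have
$R_\ell N' = 0$. By Proposition~\ref{split}~(c), $N' = 0$.
\end{proof}

\end{document}
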